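\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ovl}{\overline}
\newcommand{\EE}{\mathbb E}
\newcommand{\dt}{\mathbin{\dot\otimes}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Martingale inequalities in $\Lambda_p$:\\ all exponents and best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}

For $1<p<\infty$, Burkholder's inequality compares a real martingale $x_0,\dots,x_J$ with its square function $s(x)=(|x_0|^2+\sum_{j\ge1}|x_j-x_{j-1}|^2)^{1/2}$:
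\begin{equation}\label{classical}
A_p^{-1}\|s(x)\|_p\le \|x_J\|_p\le B_p\|s(x)\|_p .
\end{equation}
Throughout, $A_p$ and $B_p$ denote the best constants in \eqref{classical}. Burkholder \cite{Bu2} proved that $B_p=p-1$ for $p\ge2$ and $A_p=(p-1)^{-1}$ for $p\le 2$. As $p\to\infty$, $A_p$ is of order $\sqrt p$ (see \cite{JX2} for references). Pisier and Xu \cite{PX} extended \eqref{classical} to non-commutative $L_p$-spaces, where a row and a column square function are both needed.

In \cite{P3}, Pisier introduced for each even integer $p$ an operator space structure $\Lambda_p$ on $L_p$ in which the Rademacher functions span the operator Hilbert space $OH$. On a probability space, the norm of $f\in B(H)\otimes L_p$ is
\[
\|f\|_{(p)}=\big\|\EE\big((f\otimes\bar f)^{\otimes p/2}\big)\big\|^{1/p},
\]
with tensor products taken pointwise. His main result \cite[Theorem 4.1]{P3} is that, when $p$ is a power of $2$, this norm is equivalent to $\|S(f)\|_{(p/2)}^{1/2}$. Here $S(f)=\sum d_j\otimes\bar d_j$ and the $d_j$ are the martingale differences of $f$. The proof doubles the exponent at each step and does not give sharp constants. For the other even integers he obtains only the upper estimate for $\|f\|_{(p)}$, with constant $3\pi p/2$ \cite[Theorem 13.1]{P3}. In the non-commutative case he proves the lower estimate for $p=4$, and leaves the case of even $p>4$ as an open problem \cite[Remark 12.6]{P3}. We know of no later progress on these questions.

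We prove that for every even integer $p$
\begin{equation}\label{intro}
A_p^{-1}\|S(f)\|_{(p/2)}^{1/2}\le\|f\|_{(p)}\le (p-1)\|S(f)\|_{(p/2)}^{1/2},
\end{equation}
and that both constants are best possible. We also solve the non-commutative problem for every even $p$. There the best constants turn out to be exactly those of the Pisier--Xu inequalities. Finally, we extend these results to the whole range $1<p<\infty$.

The method is to read the norm of $\Lambda_p$ as a spectral radius. For a matrix valued function $f$ and $0<p<\infty$, put
\begin{equation}\label{radius}
\rho_p(f)=\lim_{k\to\infty}\Big(\int\|f(\omega_1)^*f(\omega_2)\cdots f(\omega_{2k-1})^*f(\omega_{2k})\|^p\,d\omega_1\cdots d\omega_{2k}\Big)^{\frac1{2kp}} .
\end{equation}
If $p$ is even, then $\rho_p(f)=\|f\|_{(p)}$. A scalar inequality can now be applied in each of the $2k$ variables. Its constant is raised to the power $2k$, while the losses due to the size of the matrices do not depend on $k$ and vanish in the limit.

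The quantity \eqref{radius} is a variant of the $p$-norm joint spectral radius of Jia \cite{Ji}. The fact that for even $p$ such a radius can be computed from Kronecker powers is due to Protasov \cite{Pr} and Zhou \cite{Z}. A Gelfand type identity is also used to remove constants in \cite[\S10]{P3}, for $p=\infty$. What we add is the application of this idea to $\Lambda_p$, its non-commutative form, and the comparison principle that results.

The paper is arranged as follows. In \S\ref{s1} we fix notation and recall the scalar inequalities we use. In \S\ref{s2} we prove the spectral radius formula and the comparison principle.

In \S\ref{s3} we prove \eqref{intro}. In terms of $\rho_p$, we obtain it for all $1<p<\infty$, with the best constants $A_p$ and $B_p$. In \S\ref{s4} we show that every bounded operator on a commutative $L_p$-space is completely bounded on $\Lambda_p$, with the same norm. This gives the exact c.b.\ norm of the Hilbert transform.

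In \S\ref{s5} we solve the non-commutative problem. In \S\ref{s6} we prove the Burkholder--Rosenthal inequality for all even $p$, again with the best constants.

In \S\ref{s7} we show that $\rho_p$ is not equivalent to a norm unless $p$ is even. We then define an operator space $\Lambda_p$ for every $1<p<\infty$, by a convexification of $\rho_p$ if $p\ge2$ and by duality if $p<2$. It coincides with Pisier's space for even $p$. In \S\ref{s8} we prove the two-sided martingale inequalities in these spaces. The constants there are best possible for $p\ge2$; we do not claim this for $p<2$. Note also that we identify best constants with their scalar counterparts, and add nothing to what is known about the numerical values of the latter.

\section{Background on the spaces $\Lambda_p$}\label{s1}

We use \cite{ER,P2} as references for operator spaces. By Ruan's theorem, an operator space structure (o.s.s.) on $E$ amounts to a sequence of norms on the spaces $M_n(E)$ such that $\|f\oplus g\|=\max(\|f\|,\|g\|)$ and $\|UfV\|\le\|U\|\|f\|\|V\|$ for rectangular scalar matrices $U,V$. By the Arveson--Wittstock theorem, a completely bounded (c.b.) map from a subspace of an operator space into $M_n$ extends to the whole space with the same c.b.\ norm.

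By an \emph{algebra} we mean a von Neumann algebra $\cl M$ with a normal faithful semi-finite trace $\tau$. A tensor product of algebras is the von Neumann tensor product with the product trace. Permuting its factors is an isometry on $L_p$, and we do so without comment. The complex conjugate $\ovl{\cl M}$ carries the trace $\bar x\mapsto\ovl{\tau(x)}$. The map $x\mapsto \bar x$ preserves products and adjoints, and is an antilinear isometry from $L_p(\cl M)$ onto $L_p(\ovl{\cl M})$. For matrix valued functions we identify it with entrywise conjugation. Measure spaces are $\sigma$-finite.

For tensors $f=\sum b_i\otimes x_i$ and $g=\sum c_l\otimes y_l$ with operator coefficients $b_i,c_l$ and with $x_i,y_l$ in $L_p$-spaces over $\cl M$, we write as in \cite{P3}
\[
f^*=\sum\bar b_i\otimes x_i^*,\qquad f\dt g=\sum b_i\otimes c_l\otimes x_iy_l,\qquad \hat\tau(f)=\sum\tau(x_i)b_i ,
\]
the last one when $x_i\in L_1$. In the commutative case $f^*$ is the function $\bar f$, whereas $f(\omega)^*$ always denotes the adjoint of the operator $f(\omega)$. For $p=2m$ and $f\in B(H)\otimes L_p(\cl M)$, let
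\begin{equation}\label{def}
\Phi(f)=\hat\tau\big((f^*\dt f)^{\dot\otimes m}\big),\qquad \|f\|_{(p)}=\|\Phi(f)\|^{1/p}.
\end{equation}
These norms define an o.s.s.\ on $L_p(\cl M)$, denoted by $\Lambda_p(\cl M)$ \cite[Theorem 8.3]{P3}.

If $P$ is a finite rank projection on $H$, then $\Phi(PfP)$ is a compression of $\Phi(f)$, and these compressions converge strongly as $P\uparrow I$. Hence $\|PfP\|_{(p)}\uparrow\|f\|_{(p)}$. The same holds for all the square functions below. In the proofs we may therefore assume that $f=[f_{st}]\in M_n(L_p(\cl M))$.

The space $\Lambda_2$ is the operator Hilbert space of \cite{P1}. It satisfies Haagerup's inequality $\|\hat\tau(g^*\dt f)\|\le\|g\|_{(2)}\|f\|_{(2)}$ and the identity
\begin{equation}\label{oh}
\|g\|_{(2)}^2=\sup\Big\{\sum\nolimits_{s,t}\|(UgV)_{st}\|_2^2\ :\ \|U\|_{S_4}\le1,\ \|V\|_{S_4}\le 1\Big\},
\end{equation}
where $U,V\in M_n$ and $S_4$ is the Schatten class.

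A \emph{filtration} is a finite chain $\cl M_0\subset\dots\subset\cl M_J=\cl M$ of von Neumann subalgebras, with $\tau$ semi-finite on $\cl M_0$. This covers the test functions of \cite{P3}. Let $\EE_j$ be the conditional expectations, and put $\Delta_0=\EE_0$ and $\Delta_j=\EE_j-\EE_{j-1}$. Let $\widetilde{\cl M}=M_{J+1}\otimes\cl M$, with trace $\tilde\tau$ and matrix units $(e_{ij})_{0\le i,j\le J}$. For $x\in L_p(\cl M)$ define
\[
\col x=\sum e_{j0}\otimes\Delta_jx,\qquad \row x=\sum e_{0j}\otimes\Delta_jx\qquad\text{in }L_p(\widetilde{\cl M}).
\]
Linear maps are applied to matrices entry by entry. We put $d_j=\Delta_jf$ and
\[
S_c(f)=\sum d_j^*\dt d_j,\qquad S_r(f)=\sum d_j\dt d_j^* .
\]
For a square function $S$ and $p=2m$, the symbol $\|S\|_{(p/2)}$ means $\|\hat\tau(S^{\dot\otimes m})\|^{1/m}$, as in \cite{P3}. This agrees with \eqref{def} when $m$ is even, since $S^*$ is the flip of $S$. We have $(\col f)^*\dt\col f=e_{00}\otimes S_c(f)$ and $\row f\dt(\row f)^*=e_{00}\otimes S_r(f)$. So the trace property gives, for even $p$,
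\begin{equation}\label{colS}
\|\col f\|_{(p)}=\|S_c(f)\|_{(p/2)}^{1/2},\qquad \|\row f\|_{(p)}=\|S_r(f)\|_{(p/2)}^{1/2}.
\end{equation}

Let $\|x\|_{\cl H_p}=\max(\|\col x\|_p,\|\row x\|_p)$ if $p\ge2$. If $p<2$, let $\|x\|_{\cl H_p}$ be the infimum of $\|\col x'\|_p+\|\row x''\|_p$ over all decompositions $x=x'+x''$. The inequalities of \cite{PX} state that for $1<p<\infty$
\begin{equation}\label{BG}
\alpha_p^{-1}\|x\|_{\cl H_p}\le\|x\|_p\le\beta_p\|x\|_{\cl H_p}.
\end{equation}
We denote by $\alpha_p,\beta_p$ the best constants over all algebras and filtrations. Both are of order $p$ as $p\to\infty$, and $\alpha_p$ is of order $(p-1)^{-1}$ as $p\to1$; see \cite{JX2} and \cite[Theorem 2.3]{Ra}. These papers assume $\tau(1)=1$. The semi-finite case follows with the same constants: replace $x$ by $exe$, where $e\uparrow1$ are projections of finite trace in $\cl M_0$, and normalize the trace of $e\cl Me$.

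\section{Preliminary results}\label{s2}

Let $1\le p<\infty$, $f\in M_n(L_p(\cl M))$ and $g\in M_n(L_p(\cl N))$. We define $f\odot g\in M_n(L_p(\cl M\otimes\cl N))$ and $f^\sharp\in M_n(L_p(\ovl{\cl M}))$ by
\[
(f\odot g)_{st}=\sum\nolimits_u f_{su}\otimes g_{ut},\qquad (f^\sharp)_{st}=\ovl{f_{ts}} .
\]
Thus $\odot$ multiplies the coefficients and tensors the $L_p$-variables, which is the opposite of what $\dt$ does. Put
\[
|f|_p=\max_{s,t}\|f_{st}\|_p,\qquad f^{[k]}=(f^\sharp\odot f)^{\odot k}.
\]
We have $|f^\sharp|_p=|f|_p$ and $|f\odot g|_p\le n|f|_p|g|_p$. So the sequence $n|f^{[k]}|_p$ is submultiplicative, and the following limit exists and is finite.

\begin{defn}
We set $\rho_p(f)=\lim_{k\to\infty}|f^{[k]}|_p^{1/2k}$.
\end{defn}

Clearly $\rho_p(\lambda f)=|\lambda|\rho_p(f)$ for scalars $\lambda$, and $\rho_p(f)=\|f\|_p$ if $n=1$. In the commutative case $f^{[k]}$ is the function $f(\omega_1)^*f(\omega_2)\cdots f(\omega_{2k})$. Since all norms on $M_n$ are equivalent, we recover \eqref{radius}. The integrals in \eqref{radius} are submultiplicative for every $p>0$, and we use that formula as the definition when $p<1$.

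\begin{thm}\label{spectral}
Let $p$ be an even integer. Then
\[
\|f\odot g\|_{(p)}\le\|f\|_{(p)}\|g\|_{(p)},\qquad \|f^\sharp\|_{(p)}=\|f\|_{(p)},\qquad \|f\|_{(p)}=\rho_p(f).
\]
\end{thm}

\begin{proof}
The matrix $\Phi(f)$ has size $n^p$. For multi-indices $\mathbf s,\mathbf t\in\{1,\dots,n\}^p$ its entries are
\[
\Phi(f)_{\mathbf s\mathbf t}=\tau\big((f_{s_1t_1})^*f_{s_2t_2}\cdots (f_{s_{p-1}t_{p-1}})^*f_{s_pt_p}\big).
\]
Expanding the entries of $f\odot g$ and using the product trace, we get $\Phi(f\odot g)_{\mathbf s\mathbf t}=\sum_{\mathbf u}\Phi(f)_{\mathbf s\mathbf u}\Phi(g)_{\mathbf u\mathbf t}$. Also $\Phi(f^\sharp)_{\mathbf s\mathbf t}=\ovl{\Phi(f)_{\mathbf t\mathbf s}}$. In other words,
\[
\Phi(f\odot g)=\Phi(f)\Phi(g),\qquad \Phi(f^\sharp)=\Phi(f)^* .
\]
This gives the first two assertions. It also gives $\Phi(f^{[k]})=(\Phi(f)^*\Phi(f))^k$, whence
\begin{equation}\label{gelfand}
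\|f^{[k]}\|_{(p)}=\|f\|_{(p)}^{2k}.
\end{equation}
Now let $F$ be any $n\times n$ matrix over any $L_p$-space. Each $\|F_{st}\|_p^p$ is an entry of $\Phi(F)$. By H\"older's inequality, every entry of $\Phi(F)$ has modulus at most $|F|_p^p$. Therefore
\begin{equation}\label{equiv}
|F|_p\le\|F\|_{(p)}\le n|F|_p ,
\end{equation}
whatever the underlying algebra. Apply this to $F=f^{[k]}$, use \eqref{gelfand}, take $2k$-th roots and let $k\to\infty$.
\end{proof}

For $a\in M_n(L_p(\cl N))$ and $f\in M_n(L_p(\cl M))$, put
\[
\langle a,f\rangle=\sum\nolimits_{s,t}a_{st}\otimes f_{st}\in L_p(\cl N\otimes\cl M).
\]
Let $K$ be a finite dimensional Hilbert space. Viewing $K$ as the first column of $B(K)$ makes $L_p(\Omega;K)$ a subspace of $L_p(B(K)\otimes L_\infty(\Omega))$. We call a matrix \emph{Hilbertian} if its entries lie in such a subspace. The operations $\odot$ and $\sharp$ preserve this class.

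\begin{defn}
Let $f,g,g_1,\dots,g_r$ be $n\times n$ matrices over $L_p$-spaces, possibly of different algebras.
\begin{itemize}
\item[(a)] We write $f\ll(g_1,\dots,g_r)$ if $\|\langle a,f\rangle\|_p\le\max_i\|\langle a,g_i\rangle\|_p$ for every algebra $\cl N$ and every $a\in M_n(L_p(\cl N))$.
\item[(b)] We write $f\ll_h g$ if $f$ and $g$ are Hilbertian and $\|\langle a,f\rangle\|_p\le\|\langle a,g\rangle\|_p$ for every matrix $a$ whose entries are vectors of a finite dimensional Hilbert space.
\end{itemize}
\end{defn}

The following comparison principle is the tool for everything that follows.

\begin{thm}\label{compare}
{\rm(i)} If $p$ is even and $f\ll(g_1,\dots,g_r)$, then $\|f\|_{(p)}\le\max_i\|g_i\|_{(p)}$.

{\rm(ii)} If $1\le p<\infty$ and $f\ll_h g$, then $\rho_p(f)\le\rho_p(g)$.
\end{thm}

\begin{proof}
(i) Let $u,v$ be $n\times n$ matrices over arbitrary $L_p$-spaces. The $(\sigma,\theta)$ entry of $u\odot f\odot v$ is $\sum_{s,t}u_{\sigma s}\otimes f_{st}\otimes v_{t\theta}$. This is $\langle a,f\rangle$ with $a_{st}=u_{\sigma s}\otimes v_{t\theta}$, and $a$ does not depend on $f$. Hence
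\begin{equation}\label{replace}
|u\odot f\odot v|_p\le\max_i|u\odot g_i\odot v|_p .
\end{equation}
The same holds for $f^\sharp$ and the $g_i^\sharp$, because $(u\odot f^\sharp\odot v)^\sharp=v^\sharp\odot f\odot u^\sharp$. We may take $u$ or $v$ to be the scalar identity matrix. Replacing the $2k$ factors of $f^{[k]}$ one at a time, we obtain
\begin{equation}\label{words}
|f^{[k]}|_p\le\max_{i_1,\dots,i_{2k}}\big|g_{i_1}^\sharp\odot g_{i_2}\odot\dots\odot g_{i_{2k-1}}^\sharp\odot g_{i_{2k}}\big|_p .
\end{equation}
By \eqref{equiv} and Theorem \ref{spectral}, the right hand side is at most $(\max_i\|g_i\|_{(p)})^{2k}$. Since $\|f\|_{(p)}=\rho_p(f)$, this proves (i).

(ii) By Fubini's theorem, the inequality defining $f\ll_hg$ extends to all Hilbertian matrices $a$. So \eqref{replace}, with $r=1$, holds whenever $u$ and $v$ are Hilbertian. Only such $u,v$ occur in the proof of \eqref{words}, which now reads $|f^{[k]}|_p\le|g^{[k]}|_p$.
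\end{proof}

\section{Martingale inequalities in $\Lambda_p$}\label{s3}

In this section $\cl M=L_\infty(\Omega,\cl A,\mathbb P)$ for a probability space with a filtration $\cl A_0\subset\dots\subset\cl A_J=\cl A$, and $S(f)=\sum d_j\dt\bar d_j$.

\begin{thm}\label{main}
Let $1<p<\infty$. For all $n$ and all $f\in M_n(L_p(\Omega))$,
\begin{equation}\label{mainrho}
A_p^{-1}\rho_{p/2}(S(f))^{1/2}\le\rho_p(f)\le B_p\,\rho_{p/2}(S(f))^{1/2}.
\end{equation}
If $p$ is an even integer, then for every Hilbert space $H$ and all $f\in B(H)\otimes L_p(\Omega)$,
\begin{equation}\label{maineven}
A_p^{-1}\|S(f)\|_{(p/2)}^{1/2}\le\|f\|_{(p)}\le(p-1)\|S(f)\|_{(p/2)}^{1/2}.
\end{equation}
None of these constants can be improved.
\end{thm}

To get exactly the real constants we need the next lemma. Two of its four cases are in \cite{Bu2}. For the other two we use a reduction of dimension in the spirit of Kallenberg and Sztencel \cite{KS}, who reduce to the plane. Random signs let us reduce to the line.

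\begin{lem}\label{hilbert}
Inequality \eqref{classical} holds, with the same constants $A_p$ and $B_p$, for martingales with values in a finite dimensional Hilbert space $K$.
\end{lem}

\begin{proof}
We may regard $K$ as a real Hilbert space. Let $(x_j)$ be a $K$-valued martingale. Let $G$ be a standard Gaussian vector in $K$, and let $\gamma_p$ be the $L_p$-norm of a standard Gaussian variable. Then $\EE_G|\langle G,x_J\rangle|^p=\gamma_p^p\|x_J\|^p$. By Minkowski's inequality in $L_{p/2}$, or its reverse form, $\EE_G\,s(\langle G,x\rangle)^p$ is at most $\gamma_p^ps(x)^p$ if $p\ge2$ and at least $\gamma_p^ps(x)^p$ if $p\le2$. Apply \eqref{classical} to $\langle G,x\rangle$ and average the $p$-th powers over $G$. This gives the right hand inequality for $p\ge2$ and the left hand one for $p\le2$.

For the remaining cases, write $x_j=\|x_j\|u_j$, where $u_j$ is an $\cl A_j$-measurable unit vector. Let $\xi_1,\dots,\xi_J$ be independent, uniform on $[-1,1]$ and independent of $\cl A$. Put $\varepsilon_j=1$ if $\xi_j\le\langle u_{j-1},u_j\rangle$, and $\varepsilon_j=-1$ otherwise. Then
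\[
\EE(\varepsilon_j\mid\cl A,\xi_1,\dots,\xi_{j-1})=\langle u_{j-1},u_j\rangle .
\]
Define $y_0=\|x_0\|$ and $y_j=\varepsilon_1\cdots\varepsilon_j\|x_j\|$, and let $\cl G_j$ be generated by $\cl A_j$ and $\xi_1,\dots,\xi_j$. We have
\[
\EE(y_j\mid\cl G_{j-1})=\varepsilon_1\cdots\varepsilon_{j-1}\,\EE(\langle u_{j-1},x_j\rangle\mid\cl A_{j-1})=y_{j-1},
\]
so $(y_j)$ is a real martingale, with $|y_J|=\|x_J\|$. Moreover,
\[
\EE\big((y_j-y_{j-1})^2\mid\cl A\big)=\|x_j\|^2+\|x_{j-1}\|^2-2\langle x_{j-1},x_j\rangle=\|x_j-x_{j-1}\|^2 .
\]
Thus $\EE(s(y)^2\mid\cl A)=s(x)^2$. By Jensen's inequality, $\|s(x)\|_p\le\|s(y)\|_p$ if $p\ge2$, and $\|s(y)\|_p\le\|s(x)\|_p$ if $p\le2$. Applying \eqref{classical} to $y$ gives the left hand inequality for $p\ge2$ and the right hand one for $p\le2$.
\end{proof}

\begin{lem}\label{square}
For $1\le p<\infty$ we have $\rho_p(\col f)=\rho_{p/2}(S(f))^{1/2}$.
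\end{lem}

\begin{proof}
For $\mathbf j=(j_1,\dots,j_{2k})$, let
\[
W_{\mathbf j}=d_{j_1}(\omega_1)^*d_{j_2}(\omega_2)\cdots d_{j_{2k}}(\omega_{2k}),\qquad w_k=\sum\nolimits_{\mathbf j}\|W_{\mathbf j}\|_{S_2}^2 .
\]
The $(s,t)$ entry of $(\col f)^{[k]}$ is the vector $((W_{\mathbf j})_{st})_{\mathbf j}$. Hence $\rho_p(\col f)=\lim\|w_k\|_{p/2}^{1/4k}$. On the other hand, with $S=S(f)$,
\[
S(\omega_1)^*S(\omega_2)\cdots S(\omega_{2k})=\sum\nolimits_{\mathbf j}W_{\mathbf j}\otimes\ovl{W_{\mathbf j}} .
\]
The norm of this matrix is at most $w_k$. Testing it on the unit vector $n^{-1/2}\sum e_s\otimes e_s$ shows that it is at least $w_k/n$. So \eqref{radius} gives $\rho_{p/2}(S)=\lim\|w_k\|_{p/2}^{1/2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a$ be a matrix of vectors in a Hilbert space $K$. Then $x_j=\langle a,\EE_jf\rangle$ is a $K$-valued martingale, with $x_J=\langle a,f\rangle$ and $\|s(x)\|_p=\|\langle a,\col f\rangle\|_p$. By Lemma \ref{hilbert},
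\begin{equation}\label{domcomm}
\col f\ll_h A_pf\qquad\text{and}\qquad f\ll_h B_p\col f .
\end{equation}
Theorem \ref{compare}(ii) and Lemma \ref{square} now give \eqref{mainrho}. If $p$ is even, then $B_p=p-1$ and $\rho_p=\|\cdot\|_{(p)}$. Since $S(f)$ is the flip of $S_c(f)$, \eqref{maineven} follows from \eqref{colS}.

For $n=1$ and real $f$, both inequalities reduce to \eqref{classical}, so the constants are best possible. This remains true if $\cl A_0$ is required to be trivial, as it is in \cite{P3}. Indeed, one can replace $(x_0,\dots,x_J)$ by $(0,\varepsilon x_0,\dots,\varepsilon x_J)$, with $\varepsilon$ an independent symmetric sign.
\end{proof}

\section{Hilbert transform and other operators}\label{s4}

The commutative spaces $\Lambda_p$ and all their subspaces are homogeneous, in the following strong sense.

\begin{thm}\label{homog}
Let $p$ be an even integer and let $E$ be a subspace of $L_p(\mu)$. Every bounded linear map $T\colon E\to L_p(\mu')$ is c.b.\ for the structures induced by $\Lambda_p$, and $\|T\|_{cb}=\|T\|$.
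\end{thm}

\begin{proof}
By the Marcinkiewicz--Zygmund theorem, $I\otimes T$ has norm $\|T\|$ on functions with values in a finite dimensional Hilbert space. (Pair the function with a standard complex Gaussian vector and average.) So $Tf\ll_h\|T\|f$ for all $f\in M_n(E)$. Apply Theorems \ref{compare}(ii) and \ref{spectral}.
\end{proof}

An operator that preserves real functions has the same norm on real and on complex $L_p$. The sharp bounds of Pichorides \cite{Pic} and Burkholder \cite{Bu1} therefore give the next statement. Complete boundedness was proved in \cite[\S\S5--6]{P3} for $p=2^k$.

\begin{cor}
Let $p$ be an even integer. The Hilbert transform on $\Lambda_p(\mathbb T)$ has c.b.\ norm $\cot(\pi/2p)$. The supremum of the c.b.\ norms on $\Lambda_p$ of the martingale transforms $\sum\pm\Delta_j$, over all commutative filtrations and all signs, is $p-1$.
\end{cor}

\section{Non-commutative martingale inequalities}\label{s5}

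We return to a general filtered algebra $(\cl M,\tau)$. The left hand inequality below answers the question in \cite[Remark 12.6]{P3}.

\begin{thm}\label{nc}
Let $p$ be an even integer and $f\in B(H)\otimes L_p(\cl M)$. Put
\[
\Sigma_p(f)=\max\big\{\|S_c(f)\|_{(p/2)}^{1/2},\ \|S_r(f)\|_{(p/2)}^{1/2}\big\}.
\]
Then
\[
\alpha_p^{-1}\,\Sigma_p(f)\le\|f\|_{(p)}\le\beta_p\,\Sigma_p(f),
\]
where $\alpha_p,\beta_p$ are the best constants in \eqref{BG}. These constants cannot be improved, and both are of order $p$.
\end{thm}

\begin{proof}
Let $f\in M_n(L_p(\cl M))$, let $\cl N$ be an algebra and let $a\in M_n(L_p(\cl N))$. Give $\cl N\otimes\cl M$ the filtration $(\cl N\otimes\cl M_j)$, and put $x=\langle a,f\rangle$. Then $\Delta_jx=\langle a,d_j\rangle$, so that
\[
\col x=\langle a,\col f\rangle,\qquad \row x=\langle a,\row f\rangle .
\]
Applying \eqref{BG} to $x$ we find, for every real $p\ge2$,
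\begin{equation}\label{domnc}
\col f\ll\alpha_pf,\qquad \row f\ll\alpha_pf,\qquad f\ll(\beta_p\col f,\ \beta_p\row f).
\end{equation}
For even $p$, Theorem \ref{compare}(i) and \eqref{colS} give the result. The case $n=1$ is \eqref{BG} itself, which proves optimality.
\end{proof}

\section{Burkholder--Rosenthal inequality}\label{s6}

Put $\EE_{-1}=\EE_0$. For $p\ge2$ and $x\in L_p(\cl M)$, let $\|x\|_{h_p}$ be the maximum of
\[
\Big\|\sum\EE_{j-1}|\Delta_jx|^2\Big\|_{p/2}^{1/2},\qquad \Big\|\sum\EE_{j-1}|(\Delta_jx)^*|^2\Big\|_{p/2}^{1/2},\qquad\Big(\sum\|\Delta_jx\|_p^p\Big)^{1/p}.
\]
Junge and Xu \cite{JX1} proved that
\begin{equation}\label{BR}
\delta_p^{-1}\|x\|_{h_p}\le\|x\|_p\le\eta_p\|x\|_{h_p}.
\end{equation}
We again take the best constants; the semi-finite case reduces to the finite one as before. As $p\to\infty$, $\delta_p$ is of order $p$ \cite{JX2,Ra}, and $\eta_p$ is of order $p/\log p$ by a recent result of Jiao, Os\c{e}kowski, Wu and Zuo \cite{JOWZ}.

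Versions of \eqref{BR} in $\Lambda_p$ are given in \cite[Theorem 5.5 and Corollary 12.7]{P3}, for $p=2^k$ in the commutative case and for $p=4$ in general. The diagonal term there is of $\ell_4$ type. We use the $\ell_p$ term of \eqref{BR}. Let
\[
\sigma_c(f)=\sum\EE_{j-1}(d_j^*\dt d_j),\qquad\sigma_r(f)=\sum\EE_{j-1}(d_j\dt d_j^*).
\]

\begin{thm}\label{rosenthal}
Let $p$ be an even integer and $f\in B(H)\otimes L_p(\cl M)$. Put
\[
[f]_p=\max\Big\{\|\sigma_c(f)\|_{(p/2)}^{1/2},\ \|\sigma_r(f)\|_{(p/2)}^{1/2},\ \Big\|\sum\nolimits_j\Phi(d_j)\Big\|^{1/p}\Big\}.
\]
Then $\delta_p^{-1}[f]_p\le\|f\|_{(p)}\le\eta_p[f]_p$, and these constants cannot be improved.
\end{thm}

\begin{proof}
We write each term of $[f]_p$ as the norm of a matrix. The device is a finite dimensional form of Junge's linearization of conditional expectations \cite{Ju}. Let $f\in M_n(L_p(\cl M))$, and let $\iota,\iota',\kappa$ run over the $n^2$ pairs $(s,t)$. By complete positivity of the $\EE_j$, the matrix
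\[
G_{\iota\iota'}=\sum\nolimits_j\EE_{j-1}\big(((d_j)_\iota)^*(d_j)_{\iota'}\big)
\]
is a positive element of $L_{p/2}(M_{n^2}\otimes\cl M)$. Let $z=G^{1/2}$. Define an $n\times n$ matrix $g_1$ over $L_p(M_{n^2}\otimes\cl M)$ by $(g_1)_\iota=\sum_\kappa e_{\kappa1}\otimes z_{\kappa\iota}$. Then
\[
((g_1)_\iota)^*(g_1)_{\iota'}=e_{11}\otimes G_{\iota\iota'} .
\]
It follows that $g_1^*\dt g_1=e_{11}\otimes\sigma_c(f)$. It also follows that for any $a$, with $x=\langle a,f\rangle$ as in \S\ref{s5},
\[
|\langle a,g_1\rangle|^2=e_{11}\otimes\sum\EE_{j-1}|\Delta_jx|^2 .
\]
In the same way, let $z'$ be the square root of $[\sum_j\EE_{j-1}((d_j)_\iota((d_j)_{\iota'})^*)]$ and put $(g_2)_\iota=\sum_\kappa e_{1\kappa}\otimes z'_{\iota\kappa}$. This gives the two corresponding row identities. Finally, let $g_3=\sum e_{jj}\otimes d_j$, so that $\Phi(g_3)=\sum\Phi(d_j)$. We now have
\[
[f]_p=\max_i\|g_i\|_{(p)},\qquad\|\langle a,f\rangle\|_{h_p}=\max_i\|\langle a,g_i\rangle\|_p .
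\]
By \eqref{BR}, $g_i\ll\delta_pf$ for each $i$, and $f\ll(\eta_pg_1,\eta_pg_2,\eta_pg_3)$. Apply Theorem \ref{compare}(i). Optimality is again the case $n=1$.
\end{proof}

\section{Definition of $\Lambda_p$ for $1<p<\infty$}\label{s7}

Although \eqref{mainrho} holds for all $1<p<\infty$, the radius itself defines an o.s.s.\ only for even $p$.

\begin{pro}
Let $1<p<\infty$ and suppose that $p$ is not an even integer. There are no norms $N_n$ on $M_n(L_p(\mathbb T))$ and no constant $c$ such that $N_n\le\rho_p\le cN_n$ for all $n$.
\end{pro}

\begin{proof}
Suppose they exist. For $\gamma_1,\dots,\gamma_n\ge0$, let $u_\gamma(\omega)$ have first column $(\gamma_s^{1/2}e^{is\omega})_s$ and all other columns zero. By \eqref{radius},
\[
\rho_p(u_\gamma)^2=\Big\|\sum\gamma_se^{is\omega}\Big\|_p .
\]
Also $\rho_p(Uu_\gamma)=\rho_p(u_\gamma)$ for every unitary $U$. If $0\le\gamma'_s\le\gamma_s$, then $u_{\gamma'}=\frac12(U_1+U_2)u_\gamma$ for two diagonal unitaries $U_1,U_2$. Hence $\rho_p(u_{\gamma'})\le c\rho_p(u_\gamma)$. Splitting complex coefficients into four parts, we get
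\[
\Big\|\sum\gamma'_se^{is\omega}\Big\|_p\le4c^2\Big\|\sum\gamma_se^{is\omega}\Big\|_p\qquad\text{whenever }|\gamma'_s|\le\gamma_s .
\]
This is the upper majorant property of Hardy and Littlewood. By Bachelis' theorem \cite{Ba}, it fails in $L_p(\mathbb T)$ for every finite $p$ that is not an even integer.
\end{proof}

We therefore take the largest o.s.s.\ below $\rho_p$ that still obeys the comparison principle.

\begin{defn}\label{hull}
Let $2\le p<\infty$. Let $\cl K_p$ be the smallest class of square matrices, of all sizes and over all spaces $L_p(\cl M)$, with the following properties.
\begin{itemize}
\item[(K1)] It contains every $f$ with $\rho_p(f)\le1$.
\item[(K2)] It is stable under direct sums of two matrices over the same algebra, and under $f\mapsto UfV$ for rectangular scalar contractions $U,V$.
\item[(K3)] It contains $f$ whenever $f\ll(g_1,\dots,g_r)$ with all $g_i\in\cl K_p$, and whenever $f\ll_hg$ with $g\in\cl K_p$.
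\end{itemize}
We set $\|f\|_{(p)}=\inf\{\lambda>0: f/\lambda\in\cl K_p\}$.

For $1<p<2$ and $q=p/(p-1)$, we set
\[
\|f\|_{(p)}=\sup\big\{\|\hat\tau(g^*\dt f)\|\ :\ l\ge1,\ g\in M_l(L_q(\cl M)),\ \|g\|_{(q)}\le1\big\}.
\]
\end{defn}

The next statement shows that the notation is consistent, and that the main feature of Pisier's spaces survives.

\begin{pro}\label{oss}
For $1<p<\infty$, Definition \ref{hull} gives an operator space $\Lambda_p(\cl M)$ whose underlying Banach space is $L_p(\cl M)$. For even $p$ it is the space \eqref{def}. For every $p$, the Rademacher functions span in $\Lambda_p$ a space completely isomorphic to $OH$.
\end{pro}

\begin{proof}
If $p$ is even, the class $\{\rho_p\le1\}$ satisfies (K2) and (K3), by Theorems \ref{spectral} and \ref{compare} and because \eqref{def} is an o.s.s. So it equals $\cl K_p$, and the two definitions agree.

Now let $p\ge2$ be real. By (K2), $\cl K_p\cap M_n(L_p(\cl M))$ is absolutely convex, and the gauges $\|\cdot\|_{(p)}$ are seminorms satisfying Ruan's axioms. We need a lower bound for them. Let $1/r=1/2-1/p$. For $h\in L_r(\cl M)$ put $fh=[f_{st}h]$, and let
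\[
\nu(f)=\sup\{\|fh\|_{(2)}:\|h\|_r\le1\}.
\]
We claim that
\begin{equation}\label{sandwich}
\nu(f)\le\|f\|_{(p)}\le\rho_p(f).
\end{equation}
The second inequality is (K1). For the first, it suffices to check that the class $\{\nu\le1\}$ satisfies (K1)--(K3).

The entries of $(fh)^{[k]}$ are those of $f^{[k]}$ multiplied on the right by $(\bar h\otimes h)^{\otimes k}$. By H\"older's inequality, $\|fh\|_{(2)}=\rho_2(fh)\le\rho_p(f)\|h\|_r$. This gives (K1). Property (K2) is inherited from $\Lambda_2$. Next, by \eqref{oh} and the duality between $L_{p/2}$ and $L_{r/2}$,
\[
\nu(f)=\sup_{U,V}\Big\|\sum\nolimits_{\sigma,\theta}|(UfV)_{\sigma\theta}|^2\Big\|_{p/2}^{1/2}=\sup_{U,V}\|\langle a^{U,V},f\rangle\|_p .
\]
Here $U,V$ run over the unit ball of $S_4$, and $a^{U,V}_{st}$ is the column vector $(U_{\sigma s}V_{t\theta})_{\sigma,\theta}\in\mathbb C^{n^2}$. These matrices $a^{U,V}$ are allowed in the definitions of both $\ll$ and $\ll_h$. This gives (K3) and proves \eqref{sandwich}.

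For $n=1$, both ends of \eqref{sandwich} equal $\|f\|_p$. So the seminorms are norms, and they define an o.s.s.\ on $L_p(\cl M)$. For $p<2$, the definition says that $\Lambda_p(\cl M)$ is the operator space dual of $\ovl{\Lambda_q(\cl M)}$.

Finally, let $f=\sum b_j\otimes\varepsilon_j$ be a Rademacher sum with matrix coefficients. Its norm in $M_n(OH)$ is $\|f\|_{(2)}=\|\sum b_j\otimes\bar b_j\|^{1/2}$. The square function $S(f)=\sum b_j\otimes\bar b_j$ is constant, so $\rho_{p/2}(S(f))=\|f\|_{(2)}^2$. For $p\ge2$, take $h=1$ and use \eqref{sandwich} and \eqref{mainrho} to get
\[
\|f\|_{(2)}\le\|f\|_{(p)}\le(p-1)\|f\|_{(2)} .
\]
For $p<2$, we have $\|g\|_{(2)}\le\|g\|_{(q)}$ for all $g$, by \eqref{sandwich}. So Haagerup's inequality gives $\|f\|_{(p)}\le\|f\|_{(2)}$. Conversely,
\[
\|f\|_{(2)}^2=\|\hat\tau(f^*\dt f)\|\le\|f\|_{(q)}\|f\|_{(p)}\le(q-1)\|f\|_{(2)}\|f\|_{(p)} .\qedhere
\]
\end{proof}

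\section{Martingale inequalities for $1<p<\infty$}\label{s8}

For general $p$ we measure the square functions through $\col f$ and $\row f$. By \eqref{colS}, this changes nothing when $p$ is even. Put
\[
\Sigma_p(f)=\begin{cases}\max\{\|\col f\|_{(p)},\|\row f\|_{(p)}\}&\text{if }p\ge2,\\[2pt]
\inf\{\|\col f'\|_{(p)}+\|\row f''\|_{(p)}: f=f'+f''\}&\text{if }p<2.\end{cases}
\]

\begin{thm}\label{allp}
Let $\cl M$ be a filtered algebra and $f\in M_n(L_p(\cl M))$.

{\rm(i)} If $2\le p<\infty$, then
\[
\alpha_p^{-1}\Sigma_p(f)\le\|f\|_{(p)}\le\beta_p\Sigma_p(f).
\]
On a probability space we have moreover
\[
A_p^{-1}\|\col f\|_{(p)}\le\|f\|_{(p)}\le(p-1)\|\col f\|_{(p)} .
\]
All four constants are best possible.

{\rm(ii)} If $1<p<2$ and $q=p/(p-1)$, then
\[
(2\alpha_p)^{-1}\Sigma_p(f)\le\|f\|_{(p)}\le\alpha_q\Sigma_p(f).
\]
On a probability space we have moreover
\[
(p-1)\|\col f\|_{(p)}\le\|f\|_{(p)}\le A_q\|\col f\|_{(p)} .
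\]
\end{thm}

\begin{proof}
(i) By (K3), $f\ll(g_1,\dots,g_r)$ implies $\|f\|_{(p)}\le\max\|g_i\|_{(p)}$, and likewise for $\ll_h$. So the inequalities follow from \eqref{domnc} and \eqref{domcomm}. Optimality is the case $n=1$.

(ii) Write $v=\sum e_{ij}\otimes v^{ij}$ for an element of an $L_p$- or $L_q$-space over $\widetilde{\cl M}$, and put
\[
P_cv=\sum\Delta_jv^{j0},\qquad P_rv=\sum\Delta_jv^{0j}.
\]
Then $P_c\col$ and $P_r\row$ are the identity, and
\begin{equation}\label{adjoint}
\tilde\tau(v^*\col x)=\tau((P_cv)^*x),\qquad\tilde\tau(v^*\row x)=\tau((P_rv)^*x).
\end{equation}
In particular, $\tau(y^*x)=\tilde\tau((\col y)^*\col x)$. By (i) for the exponent $q$, this gives $\|f'\|_{(p)}\le\alpha_q\|\col f'\|_{(p)}$ for every $f'$. The same holds for rows, and on a probability space $\alpha_q$ may be replaced by $A_q$ for columns. Both upper estimates follow.

For the first lower estimate, consider the subspace
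\[
Z=\{(v,w):P_cv=P_rw\}\subset\Lambda_q(\widetilde{\cl M})\oplus_\infty\Lambda_q(\widetilde{\cl M}).
\]
Let $(v,w)\in Z$ and $x=x'+x''\in L_p(\cl M)$. By \eqref{adjoint},
\[
|\tau((P_cv)^*x)|\le\max(\|v\|_q,\|w\|_q)\big(\|\col x'\|_p+\|\row x''\|_p\big).
\]
So \eqref{BG} gives $\|P_cv\|_q\le\alpha_p\max(\|v\|_q,\|w\|_q)$. The same argument applies in every $\cl N\otimes\cl M$. Hence $P_cv\ll(\alpha_pv,\alpha_pw)$ for all $(v,w)\in M_l(Z)$. By (K3), the map $(v,w)\mapsto P_cv$ from $Z$ to $\Lambda_q(\cl M)$ has c.b.\ norm at most $\alpha_p$.

Thus the map $\ovl{(v,w)}\mapsto[\tau((P_cv)^*f_{st})]$ from $\ovl Z$ to $M_n$ has c.b.\ norm at most $\alpha_p\|f\|_{(p)}$. Extend it by the Arveson--Wittstock theorem and restrict the extension to the two summands. We obtain $z',z''\in M_n(\Lambda_p(\widetilde{\cl M}))$, each of norm at most $\alpha_p\|f\|_{(p)}$, such that
\begin{equation}\label{extension}
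\tau((P_cv)^*f_{st})=\tilde\tau(v^*z'_{st})+\tilde\tau(w^*z''_{st})\qquad\text{for all }(v,w)\in Z.
\end{equation}
For any $v$, the pair $(v-\col P_cv,0)$ lies in $Z$, and the left hand side of \eqref{extension} vanishes on it. By \eqref{adjoint}, this forces $z'=\col f'$ with $f'=P_cz'$. Similarly $z''=\row f''$ with $f''=P_rz''$. Taking $(v,w)=(\col y,\row y)$ in \eqref{extension} shows that $f=f'+f''$. Therefore $\Sigma_p(f)\le2\alpha_p\|f\|_{(p)}$.

It remains to prove the lower estimate on a probability space. Let $v\in M_l(L_q(\widetilde{\cl M}))$, and let $v'$ be obtained by multiplying each entry of $v$ on the right by $e_{00}$. Then $v'$ is Hilbertian, $v'\ll v$ and $P_cv'=P_cv$. The dual form of the left hand inequality in Lemma \ref{hilbert} says that $P_cv'\ll_hA_pv'$. By (K3), $\|P_cv\|_{(q)}\le A_p\|v\|_{(q)}$. By \eqref{adjoint}, we conclude that $\|\col f\|_{(p)}\le A_p\|f\|_{(p)}$, and $A_p=(p-1)^{-1}$.
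\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} G. F. Bachelis, On the upper and lower majorant properties in $L^p(G)$, \emph{Quart. J. Math. Oxford} (2) 24 (1973), 119--128.

\bibitem{Bu1} D. L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, \emph{Ann. Probab.} 12 (1984), 647--702.

\bibitem{Bu2} D. L. Burkholder, Sharp inequalities for martingales and stochastic integrals, \emph{Ast\'erisque} 157--158 (1988), 75--94.

\bibitem{ER} E. G. Effros and Z.-J. Ruan, \emph{Operator spaces}, Oxford University Press, New York, 2000.

\bibitem{Ji} R.-Q. Jia, Subdivision schemes in $L_p$ spaces, \emph{Adv. Comput. Math.} 3 (1995), 309--341.

\bibitem{JOWZ} Y. Jiao, A. Os\c{e}kowski, L. Wu and Y. Zuo, Best constants in noncommutative Burkholder inequalities, arXiv:2609.30600 (2026).

\bibitem{Ju} M. Junge, Doob's inequality for non-commutative martingales, \emph{J. Reine Angew. Math.} 549 (2002), 149--190.

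\bibitem{JX1} M. Junge and Q. Xu, Noncommutative Burkholder/Rosenthal inequalities, \emph{Ann. Probab.} 31 (2003), 948--995.

\bibitem{JX2} M. Junge and Q. Xu, On the best constants in some non-commutative martingale inequalities, \emph{Bull. London Math. Soc.} 37 (2005), 243--253.

\bibitem{KS} O. Kallenberg and R. Sztencel, Some dimension-free features of vector-valued martingales, \emph{Probab. Theory Related Fields} 88 (1991), 215--247.

\bibitem{Pic} S. K. Pichorides, On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov, \emph{Studia Math.} 44 (1972), 165--179.

\bibitem{P1} G. Pisier, The operator Hilbert space OH, complex interpolation and tensor norms, \emph{Mem. Amer. Math. Soc.} 122 (1996), no. 585.

\bibitem{P2} G. Pisier, \emph{Introduction to operator space theory}, Cambridge University Press, Cambridge, 2003.

\bibitem{P3} G. Pisier, Martingale inequalities and operator space structures on $L_p$, \emph{Doc. Math.} 19 (2014), 1367--1442. Statement numbers refer to arXiv:1209.1071.

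\bibitem{PX} G. Pisier and Q. Xu, Non-commutative martingale inequalities, \emph{Comm. Math. Phys.} 189 (1997), 667--698.

\bibitem{Pr} V. Yu. Protasov, The generalized joint spectral radius. A geometric approach, \emph{Izv. Math.} 61 (1997), 995--1030.

\bibitem{Ra} N. Randrianantoanina, Conditioned square functions for noncommutative martingales, \emph{Ann. Probab.} 35 (2007), 1039--1070.

\bibitem{Z} D.-X. Zhou, The $p$-norm joint spectral radius for even integers, \emph{Methods Appl. Anal.} 5 (1998), 39--54.

\end{thebibliography}
\end{document}
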